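\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf The Fastest Rate of Convergence to Barenblatt Profiles\\ for the Fast Diffusion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine how fast a rescaled solution of the fast diffusion equation with $m<(n-4)/(n-2)$ can approach a Barenblatt profile near extinction. The initial deviation is $O(|x|^{-l})$ and has no prescribed sign or symmetry. Unless it vanishes, the distance to the profile is at least $\exp(-(\gamma^2+o(1))\,t\log^2t)$. The constant $\gamma=\gamma(l)$ is explicit, and it is attained. We also characterize all rates that occur with a nondecreasing exponent.
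\end{abstract}

\section{Introduction}

This paper concerns positive solutions of the fast diffusion problem
\begin{equation}\label{fd}
u_\tau=\nabla\cdot(u^{m-1}\nabla u)\quad\mbox{in }\R^n\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
which vanish at time $T$. We assume that $n\ge3$ and $m<m_*:=(n-4)/(n-2)$. In terms of $\mu:=2/(1-m)$ this means $\mu+2<n$. The theory of extinction is presented in \cite{V}.

Let $\beta:=1/(n(1-m)-2)$ and $R(\tau):=(T-\tau)^{-\beta}$. The substitution
\[
t=\frac1\mu\log\frac{R(\tau)}{R(0)},\qquad x=\sqrt{\frac\beta\mu}\,\frac{y}{R(\tau)},\qquad v(x,t)=R(\tau)^nu(y,\tau)
\]
sends the extinction time to infinity and turns \eqref{fd} into
\begin{equation}\label{FP}
v_t=\nabla\cdot(v^{m-1}\nabla v)+\mu\nabla\cdot(xv),\qquad v(\cdot,0)=v_0 .
\end{equation}
The generalized Barenblatt solutions become the steady states $V_D(x)=(D+|x|^2)^{-\mu/2}$, $D>0$. All our data lie between two such profiles, and $v$ denotes the unique classical solution that stays between them. We fix $D$ and study
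\[
d(t):=\sup_{x\in\R^n}|v(x,t)-V_D(x)|.
\]

Integrable perturbations of $V_D$ were treated in \cite{BBDGV,BDGV,DS}. For them the entropy method yields exponential convergence, governed by the best constant
\[
\alpha_\star:=\frac{(n-\mu-2)^2}{4}
\]
in a Hardy--Poincar\'e inequality. Fila, V\'azquez, Winkler and Yanagida \cite{FVWY} admitted heavier tails. For
\[
\mu+2<l<l_\star:=\frac{n+\mu+2}{2},
\]
let $\B_l$ be the set of continuous functions $v_0$ such that, for some $c>0$ and $\delta\in(0,D)$,
\[
0<v_0\le V_\delta\quad\mbox{in }\R^n,\qquad |v_0(x)-V_D(x)|\le c|x|^{-l}\quad\mbox{for }|x|\ge1 .
\]
Their main result \cite[Theorem 1.1]{FVWY} states that
\begin{equation}\label{upper}
d(t)\le Ce^{-\alpha t},\qquad \alpha:=(l-\mu-2)(n-l),
\end{equation}
for every $v_0\in\B_l$. It also gives the reverse bound if $v_0-V_D$ has one sign and $|v_0-V_D|\ge c'|x|^{-l}$ for $|x|\ge1$, with $c'>0$. By \cite[Theorem 1.2]{FVWY}, data strictly above or strictly below $V_D$ always satisfy $d(t)\ge c_\eps e^{-(\alpha_\star+\eps)t}$. Analogous results for $m=m_*$, again for ordered data, are in \cite{FKW}.

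These lower bounds come from comparison, and they give no information when $v_0-V_D$ changes sign. Our aim is to find the optimal lower bound in the whole class $\B_l$, together with the rates that lie between it and \eqref{upper}. The answer involves the number
\[
\gamma:=\frac{n+\mu+2-2l}{\pi}=\frac2\pi\sqrt{\alpha_\star-\alpha}.
\]
We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theo}\label{main}
Let $n\ge3$, $m<m_*$, $D>0$ and $\mu+2<l<l_\star$.
\begin{itemize}
\item[\rm(i)] If $v_0\in\B_l$ and $v_0\not\equiv V_D$, then for every $\eps>0$ there is $c_\eps>0$ such that
\[
d(t)\ge c_\eps\exp\big(-(\gamma^2+\eps)\,t\log^2t\big)\qquad\mbox{for all }t\ge1 .
\]
\item[\rm(ii)] There is a radial $v_0\in\B_l$ for which $\log d(t)\sim-\gamma^2\,t\log^2t$ as $t\to\infty$.
\item[\rm(iii)] Let $\omega:[0,\infty)\to(0,\infty)$ be nondecreasing. There exists $v_0\in\B_l$ with
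\[
\log d(t)\sim-t\,\omega(\log t)^2\qquad\mbox{as }t\to\infty
\]
if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $\omega$ is bounded and $\omega(\infty)^2\ge\alpha$;
\item[\rm(b)] $\omega$ is unbounded and $\omega\sim\omega_1$ at infinity, for some nondecreasing $\omega_1$ with Lipschitz constant at most $\gamma$.
\end{itemize}
In both cases $v_0$ can be taken radial. In case {\rm(a)} it can be chosen so that $d(t)\asymp e^{-\omega(\infty)^2t}$.
\end{itemize}
\end{theo}

\noindent{\bf Remarks.} (1) For example, let $c>0$ and $p\ge0$. The behaviour $\log d(t)\sim-c\,t\log^pt$ occurs in $\B_l$ exactly in the cases
\[
p=0,\ c\ge\alpha;\qquad\quad 0<p<2;\qquad\quad p=2,\ c\le\gamma^2 .
\]
Thus the tail exponent $l$ fixes both ends of the range of rates. A heavier tail permits slower convergence, as found in \cite{FVWY}, but it also permits faster convergence.

\noindent(2) The limit $\alpha_\star$ on the exponent disappears when the data are not ordered. In the variables of \eqref{fd}, the solutions in case (b) approach the Barenblatt solution faster than every power of $T-\tau$. We know of no earlier example of this, and of no earlier lower bound valid throughout $\B_l$.

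\noindent(3) For semilinear equations in a Hilbert space with a self-adjoint linear part, the classification of decay rates in \cite{GGH} leaves no room for superexponential decay. Here the data need not belong to the space in which the linearization is self-adjoint. In the larger spaces that we need, its spectrum fills a parabolic region; the dependence of this spectrum on the weight was used for fast diffusion in \cite{DKM}. A square root maps the region onto a strip of width $\pi\gamma$, and $\gamma$ comes from the Phragm\'en--Lindel\"of principle in that strip. The idea of deriving lower bounds from resolvent estimates and function theory goes back to Agmon and Nirenberg \cite{AN}.

\medskip
Part (i) and the necessity of (b) follow from a restriction on how quickly convergence can accelerate. For large $t$, define $\Omega(t)>0$ by $d(t)=e^{-t\,\Omega(t)^2}$.

\begin{theo}\label{two}
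Under the assumptions of Theorem~\ref{main}~{\rm(i)}, $d(t)>0$ for all $t\ge0$, and for every $\eps>0$ there is $C>0$ such that
\[
\Omega(t_2)\le(1+\eps)\Big(\Omega(t_1)+\gamma\log\frac{t_2}{t_1}\Big)+C\qquad\mbox{whenever }C\le t_1\le t_2 .
\]
\end{theo}

Section~2 collects basic estimates and properties of the linearized operator. In Section~3 we prove Theorem~\ref{two} and its consequences. Solutions with prescribed rates are constructed in Section~4, and Section~5 lists some remaining questions.

\section{Preliminaries}

From now on we work only with \eqref{FP}, and the letters $T,R,\beta,u,y$ are free for other uses. The scaling $v\mapsto D^{\mu/2}v(\sqrt D\,x,t)$ reduces everything to $D=1$. Put $\jx:=(1+|x|^2)^{1/2}$ and
\[
b:=n-\mu-2,\qquad k:=l-\mu-2,\qquad a:=l_\star-l=\frac b2-k .
\]
Then $\alpha_\star=b^2/4$, $\alpha=k(b-k)=\alpha_\star-a^2$ and $\gamma=2a/\pi$. As in \cite{FVWY,FKW} we write $v=(\jx^2+\psi)^{-\mu/2}$. Equation \eqref{FP} becomes
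\begin{equation}\label{psi}
\psi_t=L\psi+F(\psi),\qquad L:=\jx^2\Delta-\mu x\cdot\nabla,\qquad F(\psi):=\psi\Delta\psi-\frac\mu2|\nabla\psi|^2 .
\end{equation}
Let $X$ be the space of continuous functions with $\|g\|_X:=\sup\jx^k|g|<\infty$. Then $v_0\in\B_l$ means that $\psi(\cdot,0)\in X$ and $\inf\psi(\cdot,0)>-1$. In that case $\psi$ is bounded, $\inf\psi>-1$, and
\begin{equation}\label{vpsi}
|v-V_1|\asymp\jx^{-\mu-2}|\psi| .
\end{equation}

Let $B_x$ be the ball with centre $x$ and radius $\jx/4$. When the doubled ball is rescaled to unit size, \eqref{psi} and $\partial_t-L$ become uniformly parabolic, with structure constants independent of $x$. By \emph{interior estimates} we mean those of \cite{LSU}, applied after this rescaling.

\begin{lem}\label{basic}
Let $v_0\in\B_l$. For $t_0>0$ and integers $i,j\ge0$ there is $C$ such that
\begin{equation}\label{decay}
|\partial_t^i\nabla^j\psi(x,t)|\le Ce^{-\alpha t}\jx^{-k-j},\qquad x\in\R^n,\ t\ge t_0 .
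\end{equation}
If $v_0\not\equiv V_1$, then $d(t)>0$ for all $t\ge0$.
\end{lem}

\begin{proof}
Fix $k<k'<\min\{k+2,b/2\}$, write $r=|x|$, and let
\[
Z:=Ke^{-\alpha t}(r^{-k}+r^{-k'})+\eps e^{(b+2)t}r .
\]
The operator $L_\infty:=r^2\Delta-\mu r\partial_r$ satisfies $L_\infty r^{-j}=-j(b-j)r^{-j}$. Hence
\begin{equation}\label{bar}
Z_t-L_\infty Z=K\big(k'(b-k')-\alpha\big)e^{-\alpha t}r^{-k'}+\eps e^{(b+2)t}r .
\end{equation}
Suppose that $\psi$ or $-\psi$ first touches $Z$ at a point with $r>r_0\ge1$ and $t>0$. There $Z\le\sup|\psi|$ and $|\nabla\psi|=|\nabla Z|\le CZ/r$. So \eqref{psi} gives $Z_t-L_\infty Z\le Cr^{-2}Z$, with $C$ independent of $K$ and $\eps$. This contradicts \eqref{bar} if $r_0$ is large. By \eqref{upper} we can then choose $K$ so that $|\psi|<Z$ for $r=r_0$ and for $t=0$. Letting $\eps\to0$, and using \eqref{upper} for $r\le r_0$, we obtain \eqref{decay} for $i=j=0$.

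Interior estimates bound all rescaled derivatives of $\psi$ for $t\ge t_0/2$. We may therefore regard \eqref{psi} as a linear homogeneous equation with smooth coefficients, and \eqref{decay} follows in general.

The last assertion is backward uniqueness, for which we recall the argument of \cite{BT}. Choose $t_0>0$ so small that $\psi(t)\not\equiv0$ for $t\le t_0$. Put $P:=\jx^2+\psi$ and $u:=\jx^{-n}\psi$. For $t\ge t_0$ we have $u_t=\nabla\cdot(P\nabla u)+g$, with $|g|\le C(|u|+\jx|\nabla u|)$, $P\asymp\jx^2$ and $|P_t|\le CP$. As long as $u\not\equiv0$, the quotient $Q:=\int P|\nabla u|^2/\int u^2$ satisfies
\[
Q'\le CQ+\frac{\int g^2}{2\int u^2}\le C(1+Q),\qquad \Big(\log\int u^2\Big)'\ge-C(1+Q).
\]
Thus $u$ cannot vanish in finite time.
\end{proof}

Let $d\nu:=\jx^{-\mu-2}dx$. For $\kappa\ge0$ let $H_\kappa$ be the complex space $L^2(\jx^{-2\kappa}d\nu)$, with norm $\|\cdot\|_\kappa$. Thus
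\[
\jx^{-j}\in H_\kappa\quad\mbox{if and only if}\quad j+\kappa>b/2 .
\]
On $H_0$ the operator $-L$ is self-adjoint, with form $\int\jx^2|\nabla u|^2d\nu$. The Hardy--Poincar\'e inequality \cite[Theorem 2]{BDGV} states that on the form domain
\begin{equation}\label{HP}
\int\jx^2|\nabla u|^2d\nu\ge\alpha_\star\int|u|^2d\nu .
\end{equation}

For $\kappa>0$ we introduce the parabolic region
\[
\Pi_\kappa:=\{\alpha_\star+\xi^2:\ |\im\xi|\le\kappa\}=\Big\{\lambda:\ \re\lambda\ge\alpha_\star-\kappa^2+\frac{(\im\lambda)^2}{4\kappa^2}\Big\}.
\]
Its boundary $\Gamma_\kappa$ is oriented so that $\Pi_\kappa$ lies on the left. Whenever a complex variable $\lambda$ is in use, we write
\[
\lambda=\alpha_\star+\xi^2,\qquad\rho:=\max\{\re\lambda,0\}.
\]
Factoring a difference of squares shows that $\dist(\Pi_\kappa,\Gamma_{\kappa'})\ge(\kappa'-\kappa)^2$ for $\kappa'>\kappa$. It is also elementary that
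\begin{equation}\label{geo}
\begin{gathered}
|\lambda|\le C(1+\rho),\qquad\big||\re\xi|-\sqrt\rho\big|\le C\qquad\mbox{for }\lambda\in\Pi_\kappa,\\
\dist(\lambda,\Pi_\kappa)\ge c\,\frac{1+|\lambda|}{1+\rho}\qquad\mbox{for }\lambda\notin\Pi_{\kappa+1}.
\end{gathered}
\end{equation}

\begin{lem}\label{res}
For $\kappa>0$, $L$ generates an analytic semigroup on $H_\kappa$. For $\lambda\notin\Pi_\kappa$ the resolvent $\cR(\lambda):=(L+\lambda)^{-1}$ exists on $H_\kappa$ and has norm at most $1/\dist(\lambda,\Pi_\kappa)$. If $\kappa'>\kappa$ and $\lambda\notin\Pi_{\kappa'}$, the resolvent on $H_{\kappa'}$ extends the one on $H_\kappa$.
\end{lem}

\begin{proof}
The isometry $\psi\mapsto u=\jx^{-\kappa}\psi$ onto $H_0$ transforms the form of $-L$ into
\[
\mathfrak q[u]=\int\Big(\jx^2|\nabla u|^2-\kappa^2\frac{|x|^2}{\jx^2}|u|^2-2i\kappa\,x\cdot\im(\bar u\nabla u)\Big)d\nu .
\]
This is a lower order perturbation of the form in \eqref{HP}, so it is closed and sectorial. Let $\|u\|_0=1$ and $p^2:=\int_{u\ne0}\jx^2|\im(\bar u\nabla u)|^2|u|^{-2}d\nu$. We use $|\nabla u|^2=|\nabla|u||^2+|\im(\bar u\nabla u)|^2|u|^{-2}$ and apply \eqref{HP} to $|u|$. This gives
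\[
\re\mathfrak q[u]\ge\alpha_\star+p^2-\kappa^2,\qquad|\im\mathfrak q[u]|\le2\kappa p .
\]
So the numerical range lies in $\Pi_\kappa$, which proves the first two assertions. The last one follows from uniqueness, because the form domains increase with $\kappa$ and $C_c^\infty$ is dense in each of them.
\end{proof}

For $\lambda\in\mathbb C$ and a continuous radial function $g$, let $\varphi_\lambda$ and $J_\lambda g$ be the regular radial solutions of
\[
(L+\lambda)\varphi_\lambda=0,\quad\varphi_\lambda(0)=1,\qquad\quad(L+\lambda)J_\lambda g=g,\quad J_\lambda g(0)=0 .
\]
At each point $x$ they are entire functions of $\lambda$.

\begin{lem}\label{ode}
Let $0<\kappa'<\kappa$ and $|g|\le\jx^{\kappa'-b/2}$. Then
\[
|\varphi_\lambda|+|J_\lambda g|\le Ce^{C\rho}\jx^{\kappa-b/2}\qquad\mbox{for }\lambda\in\Pi_\kappa .
\]
\end{lem}

\begin{proof}
Let $u$ be either function, with $g=0$ in the first case. We have
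\[
u'(r)=r^{1-n}\langle r\rangle^{\mu}\int_0^r(g-\lambda u)(z)\,z^{n-1}\langle z\rangle^{-\mu-2}dz .
\]
Gronwall's lemma gives $|u|+|u'|\le Ce^{C|\lambda|}$ for $r\le2$. Now put $r=\sinh s$, $j(s):=(\sinh^{n-1}s\,\cosh^{-\mu-1}s)^{1/2}$ and $h:=ju$. For $s\ge1$ we have $j\asymp e^{bs/2}$ and
\[
h''+\xi^2h=(j''/j-\alpha_\star)h+jg,\qquad j''/j-\alpha_\star=O(e^{-2s}),\qquad|jg|\le Ce^{\kappa's}.
\]
Since $|\cos\xi s|+|\xi^{-1}\sin\xi s|\le Ce^{\kappa s}$, variation of constants and Gronwall's lemma yield $|h|\le Ce^{C|\lambda|}e^{\kappa s}$. Now use \eqref{geo}.
\end{proof}

\section{Lower bound for the convergence rate}

We shall show that if $\psi$ is very small at one time $T$, then it was already small at earlier times. We first prove this for the linear equation with a source, by estimating the Laplace transform over a finite time interval. The nonlinear term is then absorbed by a continuity argument.

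Fix $\eta\in(0,1/4)$, $\beta\in(0,1/\gamma)$ and numbers
\[
a<a_0<a_1<a_2<\min\Big\{l_\star,\frac{\pi}{2\beta}\Big\},\qquad A:=l_\star+2\eta .
\]
The solution is bounded in $H_{a_0}$, whereas $d(T)$ controls only weaker norms such as that of $H_A$. We must work in both spaces, without letting the width of $\Pi_A$ enter the final constant.

Let $T,Y\ge1$ be parameters. \emph{All constants in this section are independent of $T$ and $Y$.} Put $\delta:=TYe^{-\beta Y}$ and
\[
E(\rho):=\begin{cases}\delta e^{\beta\sqrt\rho},&0\le\rho\le Y^2,\\ TY+T(\rho-Y^2),&\rho\ge Y^2.\end{cases}
\]

\subsection{A linear estimate}

\begin{lem}\label{mult}
There are a constant $C_0\ge1$ and a function $M=M_{T,Y}$, holomorphic near $\Pi_{A+2}$, such that
\begin{itemize}
\item[\rm(a)] $\re M(\lambda)\ge E(\rho)$ on $\Pi_{a_2}$;
\item[\rm(b)] $\re M(\lambda)\ge E(\rho)-C_0TY$ on $\Pi_{A+2}$;
\item[\rm(c)] $|M(\lambda)|\le C_0E(\rho)$ if $\lambda\in\Pi_{A+2}$ and $\rho\le Y^2$.
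\end{itemize}
\end{lem}

\begin{proof}
Take an integer $p\ge2$ with $\beta(A+2)/p<\pi/2$, and let
\[
h(z):=\big(\log(1+e^{\beta z/p})\big)^p,\qquad|\im z|\le A+2 .
\]
For $\re\zeta>0$, the formula $\log(1+\zeta)=\int_0^1(s+1/\zeta)^{-1}ds$ shows that $\log(1+\zeta)$ is nonzero and has argument between $0$ and $\arg\zeta$. Hence $h\ne0$ and $|\arg h(z)|\le\beta|\im z|$. Uniformly in the strip, $h(z)\sim e^{\beta z}$ as $\re z\to-\infty$ and $h(z)\sim(\beta z/p)^p$ as $\re z\to+\infty$.

Let $h_0(s):=e^{\beta s}$ for $s\le0$ and $h_0(s):=(1+s)^p$ for $s\ge0$. It follows that
\[
|h(z)|\asymp h_0(\re z),\qquad\re h(z)\ge ch_0(\re z)-C
\]
in the whole strip. Since $\beta a_2<\pi/2$, we also have $\re h(z)\ge ch_0(\re z)$ for $|\im z|\le a_2$. Define
\[
M(\alpha_\star+\xi^2):=NTY\big(h(\xi-Y)+h(-\xi-Y)\big).
\]
The right-hand side is even in $\xi$, so $M$ is holomorphic in $\lambda$. We have $E(\rho)\le TYh_0(\sqrt\rho-Y)$, with equality for $\rho\le Y^2$. Moreover $h_0$ is increasing, and $h_0(|\re\xi|-Y)\asymp h_0(\sqrt\rho-Y)$ by \eqref{geo}. So (a)--(c) hold if we choose first $N$ and then $C_0$ large.
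\end{proof}

We now fix a norm that passes from $H_{a_0}$ to $H_A$ at a large radius:
\[
R:=e^{C_0TY/\eta},\qquad w(x):=\jx^{-a_0}\min\{1,R/\jx\}^{A-a_0},\qquad\tn{u}:=\|wu\|_0 .
\]
Thus
\begin{equation}\label{norms}
\|u\|_A\le\tn u\le\min\big\{\|u\|_{a_0},\,R^{A-a_0}\|u\|_A\big\}.
\end{equation}
We also put $\Theta_q(\rho):=e^\rho(1+\rho)^{-q}$. This factor will absorb polynomial losses in $\rho$.

\begin{lem}\label{lin}
Let $q\ge3$ be an integer and $0\le s\le T$. Let $\psi\in C^1([s,T];H_{a_0})$ be continuous with values in the domain of $L$, and put $f:=\psi_t-L\psi$. Suppose that for all $\rho\in[0,Y^2]$,
\begin{equation}\label{hyp}
\|\psi(s)\|_{a_0}+e^{\rho(T-s)}\tn{\jx^\eta\psi(T)}+\int_s^Te^{\rho(t-s)}\tn{\jx^\eta f(t)}\,dt\le K\Theta_q(\rho)e^{E(\rho)} .
\end{equation}
Then, with $C$ independent of $s$, $K$ and $\psi$,
\[
e^{\rho(t-s)}\tn{\psi(t)}\le CK\Theta_{q-3}(\rho)e^{C_0E(\rho)}\qquad\mbox{for }\rho\in[0,Y^2],\ t\in[s,T].
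\]
\end{lem}

\begin{proof}
\emph{Step 1: the Laplace transform.} The entire function
\[
U(\lambda):=\int_s^Te^{\lambda(t-s)}\psi(t)\,dt
\]
satisfies $(L+\lambda)U=g-\psi(s)$, where
\[
g(\lambda):=e^{\lambda(T-s)}\psi(T)-\int_s^Te^{\lambda(t-s)}f(t)\,dt .
\]
Write $g-\psi(s)=g_1+g_2$ with $g_2:={\bf 1}_{\{\jx>R\}}\,g$. When $\rho$ increases beyond $Y^2$, the left-hand side of \eqref{hyp} grows at most by the factor $e^{T(\rho-Y^2)}$, and $\Theta_q(Y^2)\le C\Theta_q(\rho)$. Therefore
\begin{equation}\label{g}
\|g_1(\lambda)\|_{a_0}+R^{\eta}R^{A-a_0}\|g_2(\lambda)\|_A\le CK\Theta_q(\rho)e^{E(\rho)}\qquad\mbox{for all }\lambda\in\mathbb C .
\end{equation}
We claim that
\begin{equation}\label{U}
\tn{U(\lambda)}\le\frac{CK}{1+|\lambda|}\,\Theta_{q-2}(\rho)e^{C_0E(\rho)}\qquad\mbox{for }0\le\re\lambda\le Y^2 .
\end{equation}
For $\lambda\notin\Pi_{A+1}$ this follows from $U=\cR g_1+\cR g_2$, Lemma~\ref{res}, \eqref{geo}, \eqref{norms} and \eqref{g}.

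\emph{Step 2: proof of \eqref{U} for $\lambda\in\Pi_{A+1}$.} Put
\[
\chi(\zeta):=\big(\zeta+1+(A+2)^2\big)^{q-1}e^{-\zeta-M(\zeta)} .
\]
By Lemma~\ref{mult}~(b), the functions $\chi U$ and $\chi g_i$ decay exponentially at infinity in $\Pi_{A+2}$. Cauchy's formula gives
\[
\chi(\lambda)U(\lambda)=\frac1{2\pi i}\int_{\Gamma_{A+2}}\frac{\chi(\zeta)\cR(\zeta)\big(g_1(\zeta)+g_2(\zeta)\big)}{\zeta-\lambda}\,d\zeta .
\]
One of the curves $\Gamma_{a_1},\Gamma_{a_2}$ has distance at least $(a_2-a_1)^2/2$ from $\lambda$. Call it $\Gamma$. We move the integral containing $g_1$ to $\Gamma$, using the resolvent on $H_{a_0}$. This may produce the residue $\chi(\lambda)\cR(\lambda)g_1(\lambda)$, and in that case $\tn{\cR(\lambda)g_1(\lambda)}\le C\|g_1(\lambda)\|_{a_0}$. By \eqref{norms}, \eqref{g} and Lemma~\ref{mult}~(a),~(b),
\[
\tn{\chi\cR g_1}\le\frac{CK}{1+|\zeta|}\quad\mbox{on }\Gamma,\qquad\quad\tn{\chi\cR g_2}\le\frac{CK}{1+|\zeta|}\quad\mbox{on }\Gamma_{A+2}.
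\]
In the second estimate, the loss $e^{C_0TY}$ from (b) is cancelled by the factor $R^\eta$ in \eqref{g}. On both curves $\int(1+|\zeta|)^{-1}|\zeta-\lambda|^{-1}|d\zeta|\le C$, by the Cauchy--Schwarz inequality. Hence Lemma~\ref{mult}~(c) gives
\[
\tn{U(\lambda)}\le CK|\chi(\lambda)|^{-1}+C\|g_1(\lambda)\|_{a_0}\le CK\Theta_{q-1}(\rho)e^{C_0E(\rho)} .
\]
In view of \eqref{geo}, this proves \eqref{U}.

\emph{Step 3: return to the time variable.} Let $z(t):=e^{\rho(t-s)}\tn{\psi(t)}$. Plancherel's theorem on the line $\re\lambda=\rho$ and \eqref{U} yield
\[
\|z\|_{L^2(s,T)}\le CK\Theta_{q-2}(\rho)e^{C_0E(\rho)}.
\]
Since $\jx|\nabla w|\le Aw$, an integration by parts gives $\re\int w^2\bar\psi\,L\psi\,d\nu\le A^2\tn\psi^2$. Consequently
\[
\sup z^2\le z(s)^2+2(\rho+A^2)\int_s^Tz^2dt+2\sup z\int_s^Te^{\rho(t-s)}\tn{f(t)}\,dt .
\]
Together with \eqref{hyp}, this proves the lemma.
\end{proof}

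\subsection{The nonlinear problem}

From here to the end of the section, $\psi$ corresponds to some $v_0\in\B_l$ with $v_0\not\equiv V_1$.

\begin{lem}\label{nl}
Let $\theta:=\min\{1/4,1/A\}$. For $t\ge1$,
\begin{gather}
\tn{\jx^\eta F(\psi(t))}\le Ce^{-\alpha t/4}\tn{\psi(t)}^{1+\theta},\label{F}\\
\tn{\jx^\eta\psi(t)}\le CR^Ad(t),\qquad d(t)\le C\tn{\psi(t)}^{1-\eta}.\label{dn}
\end{gather}
\end{lem}

\begin{proof}
Let $N_x$ be the quadratic mean of $\psi(t)$ over $B_x$. By \eqref{decay}, \eqref{norms} and $\nu(B_x)\asymp\jx^b$,
\[
N_x\le Ce^{-\alpha t},\qquad N_x\le C\jx^{A-b/2}\tn\psi=C\jx^{\mu+2+2\eta}\tn\psi .
\]
All rescaled derivatives of $\psi$ are bounded, so interpolation gives
\[
\sup_{B_x}\big(|\psi|+\jx|\nabla\psi|+\jx^2|\nabla^2\psi|\big)\le CN_x^{1-\eta}.
\]
Since $(\mu+2+2\eta)(1-\eta)\le\mu+2$, the second inequality in \eqref{dn} follows from \eqref{vpsi}. On $B_x$ we also obtain
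\[
\jx^\eta|F(\psi)|\le C\jx^{-1}N_x^{3/2}\le Ce^{-\alpha t/4}\tn\psi^\theta N_x .
\]
On $B_x$ the weight $w$ is comparable to $w(x)$, uniformly in $R$. Squaring, integrating and summing over a cover by such balls with bounded overlap, we get \eqref{F}. Finally, $\tn{\jx^\eta\psi}\le R^A\|\psi\|_{A-\eta}\le CR^Ad(t)$, because $\jx^{\mu+2}\in H_{A-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Positivity of $d$ was shown in Lemma~\ref{basic}. Put
\[
T:=t_2,\qquad Y:=\Omega(T)-1-AC_0/\eta .
\]
We may assume $Y\ge1$, since otherwise there is nothing to prove. This choice ensures that
\begin{equation}\label{term}
e^{TY^2}R^Ad(T)\le e^{-T}.
\end{equation}
Define $y$ by $\delta e^{\beta y}=t_1$, that is,
\[
y=Y-\frac1\beta\log\frac{TY}{t_1}\le Y .
\]
It suffices to prove, for large $t_1$, that
\begin{equation}\label{goal}
y\le(1-\eta)^{-1}\Omega(t_1)+C .
\end{equation}
Indeed, $\beta^{-1}\log Y\le\eta Y+C$, so the theorem follows on taking $\eta$ small and $1/\beta$ close to $\gamma$. In proving \eqref{goal} we may assume that $y$ exceeds any given constant.

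Choose an integer $q$ with $(q-3)(1+\theta)\ge q$. For $1\le s\le T$ consider the continuous function
\[
Q(s):=\max_{0\le\rho\le Y^2}\ \max_{s\le t\le T}\ \frac{e^{\rho(t-s)}\tn{\psi(t)}}{\Theta_{q-3}(\rho)e^{C_0E(\rho)}} .
\]
For $\rho\in[0,Y^2]$ let $\rho':=\rho/(1+\theta)$. Then
\[
\Theta_{q-3}(\rho')^{1+\theta}\le C\Theta_q(\rho),\qquad(1+\theta)C_0E(\rho')\le E(\rho)+C_1\delta .
\]
The second inequality holds because $(1+\theta)C_0e^{\beta\sqrt{\rho'}}-e^{\beta\sqrt\rho}$ is bounded above on $[0,\infty)$. Using \eqref{F} and the definition of $Q$ at $\rho'$, we obtain
\[
\int_s^Te^{\rho(t-s)}\tn{\jx^\eta F(\psi)}\,dt\le Ce^{C_1\delta-\alpha s/4}\,Q(s)^{1+\theta}\,\Theta_q(\rho)e^{E(\rho)} .
\]
The other two terms in \eqref{hyp} are at most $Ce^{-\alpha s}$ and $Ce^{-T}$, by \eqref{decay}, \eqref{dn} and \eqref{term}. As $\inf\Theta_q>0$, Lemma~\ref{lin} gives
\[
Q(s)\le C\Big(e^{-\alpha s}+e^{-T}+e^{C_1\delta-\alpha s/4}Q(s)^{1+\theta}\Big).
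\]

Let $s_0:=C_2(1+\delta)$ with a large constant $C_2$. Since $\delta=t_1e^{-\beta y}$, we have $s_0+1\le\eta t_1$ when $y$ and $t_1$ are large. On $[s_0,T]$ the last inequality gives $Q\le\frac14+\frac14Q^{1+\theta}$, so $Q$ does not take the value $1$ there. Also $Q(T)\le Ce^{-\alpha T}<1$. By continuity, $Q(s_0)<1$.

We use this with $\rho=y^2$ and $t=t_1$. Since $E(y^2)=t_1$, we find
\[
\tn{\psi(t_1)}\le\exp\big(-(1-\eta)y^2t_1+C_0t_1\big).
\]
Now \eqref{dn} yields $\Omega(t_1)^2\ge(1-\eta)^2y^2-C$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(i)} and of necessity in {\rm(iii)}]
Fixing $t_1$ in Theorem~\ref{two} gives $\limsup_{t\to\infty}\Omega(t)/\log t\le\gamma$. Since $d$ is positive and continuous, (i) follows.

Suppose that $\Omega(e^s)\sim\omega(s)$. If $\omega$ is bounded, (a) follows from \eqref{upper}. If $\omega$ is unbounded, then for each $\eps>0$ Theorem~\ref{two} provides $s_\eps$ such that
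\[
\omega(s)\le(1+\eps)\big(\omega(s')+\gamma(s-s')\big)\qquad\mbox{for }s_\eps\le s'\le s .
\]
The function $\omega_1(s):=\inf_{0\le s'\le s}\{\omega(s')+\gamma(s-s')\}$ is nondecreasing and $\gamma$-Lipschitz. For $s\ge s_\eps$ it satisfies $(1+\eps)^{-1}\omega(s)-\omega(s_\eps)\le\omega_1(s)\le\omega(s)$. Hence $\omega_1\sim\omega$.
\end{proof}

\section{Optimality}

All functions in this section are radial. For $j>0$ put
\[
[u]_{j,t}:=\sup_{x\in\R^n}\ \jx^j\,\big\|(z,s)\mapsto u(x+\jx z,s)\big\|_{C^{2+1/2,\,1+1/4}(\{|z|<1/4\}\times[t,t+1])},
\]
and define $|f|_{j,t}$ in the same way with the norm of $C^{1/2,1/4}$. If $u_t=Lu+f$, $\kappa\ge0$ and $j+\kappa\le b/2$, interior estimates give
\begin{equation}\label{sch}
[u]_{j,t}\le C\big(\|u\|_{L^2(t-1,t+1;H_\kappa)}+|f|_{j,t-1}+|f|_{j,t}\big),\qquad t\ge1 .
\end{equation}
From the form of $F$ we have
\begin{equation}\label{quad}
|F(u)-F(\tilde u)|_{2j+2,t}\le C\big([u]_{j,t}+[\tilde u]_{j,t}\big)[u-\tilde u]_{j,t}.
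\end{equation}
Fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$.

Both constructions below follow one scheme. We choose a solution $Z$ of $Z_t=LZ$ with the desired decay, and a linear right inverse $\cS$ of $\partial_t-L$. For large $t_0$ we then solve
\begin{equation}\label{fix}
u=\cS\big(\vartheta(t-t_0)F(Z+u)\big).
\end{equation}
The function $\psi:=Z+u$ satisfies \eqref{psi} for $t\ge t_0+1$. It will take values in $X$ and satisfy $|\psi|\le1/2$ there. After a shift of time it therefore corresponds to a datum in $\B_l$.

\subsection{Exponential rates}

\begin{lem}\label{expo}
For every $\lambda\ge\alpha$ there is a radial $v_0\in\B_l$ with $d(t)\asymp e^{-\lambda t}$.
\end{lem}

\begin{proof}
The classes $\B_l$ decrease with $l$. If $\lambda<\alpha_\star$, choose $l'\in[l,l_\star)$ with $(l'-\mu-2)(n-l')=\lambda$, and apply \cite[Theorem 1.1]{FVWY} to $\psi(\cdot,0)=\jx^{\mu+2-l'}$.

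Let $\lambda\ge\alpha_\star$. Increasing $l$, we may assume $2k+2>b/2$. Put $Z:=e^{-\lambda t}\varphi_\lambda$. Then $[Z]_{k,t}\le Ce^{-\lambda t}$ by Lemma~\ref{ode} and interior estimates. Let $P$ be the spectral projection of $-L$ in $H_0$ for the interval $(3\lambda/2,\infty)$. We use the Lyapunov--Perron operator
\[
\cS f(t):=\int_0^te^{(t-s)L}Pf(s)\,ds-\int_t^\infty e^{(t-s)L}(1-P)f(s)\,ds .
\]
It satisfies $\|\cS f(t)\|_0\le\int_0^\infty e^{-3\lambda(t-s)/2}\|f(s)\|_0\,ds$. If $f$ vanishes for $t\le t_0$ and $|f|_{2k+2,t}\le e^{-2\lambda t}$, then \eqref{sch} gives
\[
[\cS f]_{k,t}\le Ce^{-\lambda t_0/2}e^{-3\lambda t/2}.
\]
By \eqref{quad}, for large $t_0$ the right-hand side of \eqref{fix} is a contraction of the ball $\sup_{t\ge t_0}e^{3\lambda t/2}[u]_{k,t}\le1$. For its fixed point, $\|\psi(t)\|_X\le Ce^{-\lambda t}$ and $\psi(0,t)\sim e^{-\lambda t}$.
\end{proof}

\subsection{Superexponential rates}

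We now take $\beta:=1/\gamma=\pi/(2a)$ and fix exponents with
\[
0<k_-<k<k_+<\min\{b/2,\ 2k_-+2\}.
\]
Call $\omega$ \emph{admissible} if it is nondecreasing, unbounded and $\gamma$-Lipschitz, and $\omega\ge2$. For such $\omega$ and $t\ge1$ put
\[
y(t):=\omega(\log t),\qquad\Phi(t):=t\,y(t)^2 .
\]
Then
\begin{equation}\label{Phi}
y(t)\le C+\gamma\log t,\qquad\Phi(t+2)-\Phi(t-2)\le Ct\,y(t)\quad\mbox{for }t\ge3.
\end{equation}

The main step is to cancel the slowly decaying part of the response to a source, by adding a solution of the homogeneous equation with data in $X$. For this we use $\exp(\cosh\beta\xi)$, the classical extremal function for the Phragm\'en--Lindel\"of principle in the strip $|\im\xi|\le a$.

\begin{lem}\label{block}
Let $\omega$ be admissible. For each $\sigma\ge3$ there is a linear operator $\cS_\sigma$ with the following property. If $f$ vanishes for $|t-\sigma|\ge1$ and $\sup_t|f|_{k_+,t}\le1$, then $u=\cS_\sigma f$ solves $u_t=Lu+f$ for $t>0$, and
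\[
\sup_{t\ge0}\|u(t)\|_X+\sup_{t\ge1}e^{\Phi(t)}[u]_{k_-,t}\le\exp\big(\Phi(\sigma)+C\sigma\,y(\sigma)\log y(\sigma)\big),
\]
where $C$ does not depend on $\sigma$ or $f$.
\end{lem}

\begin{proof}
Let $a_+:=b/2-k_->a$, and fix $b/2-k_+<a_-<a'<a$. Let $\delta>0$ be a parameter. The constants in Steps 1 and 2 do not depend on $\delta$ or $\sigma$.

\emph{Step 1: definition of $u$.} Put $\hat f(\lambda):=\int e^{\lambda t}f(t)\,dt$, so that
\[
|\hat f(\lambda)|\le2e^{(\sigma+1)\rho}\jx^{-k_+}.
\]
For $\lambda\notin\Pi_{a_-}$ let $g(\lambda)$ be the value of $-\cR(\lambda)\hat f(\lambda)$ at $x=0$. This is a holomorphic function, and by uniqueness for the radial equation
\begin{equation}\label{split}
-\cR(\lambda)\hat f(\lambda)=g(\lambda)\varphi_\lambda-J_\lambda\hat f(\lambda).
\end{equation}
Local elliptic estimates for $L+\lambda$ have constants polynomial in $|\lambda|$. Hence Lemma~\ref{res} gives $|g|\le Ce^{(\sigma+2)\rho}$ on $\Gamma_{a'}$.

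Consider the entire function
\[
G(\lambda):=\exp(\delta\cosh\beta\xi-N\lambda).
\]
On $\Gamma_a$ we have $\re\lambda\ge\alpha>0$ and $\re\cosh\beta\xi=0$. By Lemma~\ref{ode} we can fix $N>0$ so that $|G(\lambda)|\,\|\varphi_\lambda\|_X\le Ce^{-\rho}$ on $\Gamma_a$. On $\Gamma_{a'}$ we have $\re\cosh\beta\xi\ge ce^{\beta\sqrt\rho}$. Therefore $|g/G|\le C\Lambda e^{-\rho}$ on $\Gamma_{a'}$, where
\[
\Lambda:=\sup_{\rho\ge0}\exp\big((\sigma+N+3)\rho-c\delta e^{\beta\sqrt\rho}\big).
\]
For $\lambda\notin\Gamma_{a'}$ let
\[
B(\lambda):=-\frac1{2\pi i}\int_{\Gamma_{a'}}\frac{g(\zeta)\,d\zeta}{G(\zeta)(\zeta-\lambda)},\qquad\mbox{so that}\quad|B(\lambda)|\le\frac{C\Lambda}{\dist(\lambda,\Gamma_{a'})}.
\]
We define
\[
u(t):=\int_0^te^{(t-s)L}f(s)\,ds+\frac1{2\pi i}\int_{\Gamma_a}G(\zeta)B(\zeta)e^{-\zeta t}\varphi_\zeta\,d\zeta .
\]
This function is linear in $f$ and solves $u_t=Lu+f$. It is real by symmetry. Since $L\jx^{-k}\le0$, the maximum principle bounds the first term in $X$. Thus
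\begin{equation}\label{uX}
\|u(t)\|_X\le C(1+\Lambda),\qquad t\ge0.
\end{equation}

\emph{Step 2: the Laplace transform of $u$ is entire.} We work in $H_{a_+}$. For $\lambda\notin\Gamma_a$ let
\[
I(\lambda):=\frac1{2\pi i}\int_{\Gamma_a}\frac{G(\zeta)B(\zeta)\varphi_\zeta}{\zeta-\lambda}\,d\zeta,\qquad\mbox{so that}\quad\|I(\lambda)\|_{a_+}\le\frac{C\Lambda}{\dist(\lambda,\Gamma_a)}.
\]
Set
\[
U(\lambda):=\begin{cases}
I-\cR\hat f&\mbox{outside }\Pi_a,\\
I-\cR\hat f-GB\varphi_\lambda&\mbox{between }\Gamma_a\mbox{ and }\Gamma_{a'},\\
I-J_\lambda\hat f-GB\varphi_\lambda&\mbox{in the interior of }\Pi_{a'}.
\end{cases}
\]
For $\re\lambda$ sufficiently negative, $U(\lambda)=\int_0^\infty e^{\lambda t}u(t)\,dt$. When $\lambda$ crosses $\Gamma_a$ inwards, $I$ jumps by $GB\varphi_\lambda$. When it crosses $\Gamma_{a'}$ inwards, $B$ jumps by $-g/G$. In view of \eqref{split}, $U$ has no jump on either curve, so it is entire.

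Let $\Xi(\rho)$ stand for $C\Lambda\exp(C\rho+C\delta e^{\beta\sqrt\rho})$, where $C$ may change from line to line. Note that $e^{(\sigma+1)\rho}\le\Xi(\rho)$. Lemmas~\ref{res} and~\ref{ode} give
\[
\|U(\lambda)\|_{a_+}\le\Xi(\rho)\big(1+\dist(\lambda,\Gamma_a\cup\Gamma_{a'})^{-1}\big).
\]
The function $\|U\|_{a_+}^{1/2}$ is subharmonic, and $\dist(\cdot,\Gamma_a\cup\Gamma_{a'})^{-1/2}$ has uniformly bounded integrals over unit discs. Hence $\|U(\lambda)\|_{a_+}\le\Xi(\rho)$ everywhere. Outside $\Pi_{a+1}$ we also have $\|U(\lambda)\|_{a_+}\le\Xi(\rho)/\dist(\lambda,\Pi_a)$. By \eqref{geo},
\[
\|U(\lambda)\|_{a_+}\le\frac{\Xi(\rho)}{1+|\lambda|}\qquad\mbox{for all }\lambda\in\mathbb C .
\]
The Paley--Wiener theorem in the half-plane $\re\lambda<\rho$ now gives $\|e^{\rho t}u\|_{L^2(0,\infty;H_{a_+})}\le\Xi(\rho)$ for every $\rho\ge0$. Thus, for $t\ge1$ and $\rho\ge0$,
\begin{equation}\label{PW}
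\|u\|_{L^2(t-1,t+1;H_{a_+})}\le C\Lambda\exp\big(-\rho(t-C_3)+C_3\delta e^{\beta\sqrt\rho}\big).
\end{equation}

\emph{Step 3: choice of $\delta$ and $\rho$.} Let
\[
\delta:=\frac{\sigma e^{-\beta(y(\sigma)+1)}}{2C_3},\qquad\sqrt\rho:=y(t)+1 .
\]
Then $C_3\delta e^{\beta\sqrt\rho}\le\frac12\max\{t,\sigma\}$. For $t\ge\sigma$ this follows from the Lipschitz condition and $\beta\gamma=1$. For $t\le\sigma$ it follows from monotonicity. Also $\rho t\ge\Phi(t)+t$, and $C_3\rho\le t/2+C$ by \eqref{Phi}. So the right-hand side of \eqref{PW} is at most $C\Lambda e^{\sigma-\Phi(t)}$.

It remains to bound $\Lambda$. With $y=y(\sigma)$,
\[
\log\Lambda=\sup_{z\ge0}\big\{(\sigma+N+3)z^2-c'\sigma e^{\beta(z-y)}\big\}.
\]
The expression in braces is negative for $z\ge y+C_4\log y$ if $C_4$ is large. Since $y\le C\sigma$, it follows that
\[
\log\Lambda\le(\sigma+N+3)(y+C_4\log y)^2\le\Phi(\sigma)+C\sigma y\log y .
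\]
We conclude by \eqref{uX} and \eqref{sch}. The terms with $f$ in \eqref{sch} vanish for $t\ge\sigma+2$, and for smaller $t$ they are covered by \eqref{Phi}.
\end{proof}

Next we build a linear solution that has nearly the rate $\Phi$ along a sequence of times. Suppose that $\omega\ge9$ is admissible. Then $\tilde\omega:=\omega-2\sqrt\omega$ is admissible too. Let $\tilde\Phi$ be the function associated with it; clearly $\tilde\Phi\le\Phi$ and $\tilde\Phi\sim\Phi$. For large integers $j$ put
\[
\sigma_j:=e^j,\qquad\tau_j:=\sigma_j/y(\sigma_j).
\]

\begin{lem}\label{Z}
There is a solution $Z$ of $Z_t=LZ$, defined for large $t$, such that
\[
\|Z(t)\|_X\le C,\qquad[Z]_{k_-,t}\le Ce^{-\tilde\Phi(t)},\qquad\lim_{j\to\infty}e^{\Phi(\tau_j)}|Z(0,\tau_j)|=\infty .
\]
\end{lem}

\begin{proof}
Let $j$ be large. Write $\sigma=\sigma_j$, $y=y(\sigma_j)$ and $\lambda=(y-\sqrt y)^2\ge\alpha_\star$. Consider the truncated mode
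\[
W:=\vartheta(\sigma-t)\,e^{-\lambda t}\varphi_\lambda .
\]
By Lemma~\ref{ode} and local elliptic estimates, $[W]_{k_+,t}\le e^{-\lambda(t-C)}$. For $t\le\sigma$ we have $\sqrt\lambda\ge y(t)-\sqrt{y(t)}$, and for $t\ge\sigma$ we have $W=0$. By \eqref{Phi} there is thus a time $t_*$, independent of $j$, such that
\[
[W]_{k_+,t}\le e^{-\tilde\Phi(t)}\qquad\mbox{for }t\ge t_* .
\]

The source $f:=W_t-LW$ is supported in $\sigma-1\le t\le\sigma$, and $|f|_{k_+,t}\le e^{-\lambda(\sigma-C)}$. Let $u:=\cS_\sigma f$, where Lemma~\ref{block} is applied to $\tilde\omega$. Since $\lambda\sigma-\tilde\Phi(\sigma)=\sigma(2y^{3/2}-3y)$, we get for large $j$
\[
\|u(t)\|_X+e^{\tilde\Phi(t)}[u]_{k_-,t}\le e^{-\sigma y^{3/2}},\qquad t\ge1 .
\]
Hence $Z_j:=W-u$ solves the homogeneous equation. For $t\ge t_*$ it satisfies the first two bounds of the lemma, uniformly in $j$.

Moreover, $\lambda\tau_j\le\sigma y$ and $y(\tau_j)\ge y-\gamma\log y$. For large $j$ this gives
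\[
Z_j(0,\tau_j)\ge e^{-\lambda\tau_j}-e^{-\sigma y^{3/2}}\ge\tfrac12e^{-\lambda\tau_j}\ge e^{\tau_j-\Phi(\tau_j)} .
\]
Put $Z:=\sum_{j\ge j_0}c_j\sigma_j^{-1}Z_j$ with $c_j\in[0,1]$. To rule out cancellation, take the $c_j$ independent and uniformly distributed. Conditioning on all coefficients except $c_j$, we see that the event $|Z(0,\tau_j)|\le\sigma_j^{-2}Z_j(0,\tau_j)$ has probability at most $2/\sigma_j$. By the Borel--Cantelli lemma there is a choice for which only finitely many of these events occur. Since $\sigma_j^{-2}e^{\tau_j}\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(ii)} and of sufficiency in {\rm(iii)}]
Case (a) is Lemma~\ref{expo}, and (ii) is case (b) with $\omega(s)=1+\gamma s$. In case (b) we replace $\omega$ by $\max\{\omega_1,9\}$, which is admissible.

Take $Z$ from Lemma~\ref{Z}. The functions $\vartheta_\sigma(t):=\vartheta(t-\sigma+1)-\vartheta(t-\sigma)$, $\sigma\in\mathbb Z$, form a partition of unity. For a large integer $t_0$ and $f$ vanishing for $t\le t_0$, put
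\[
\cS f:=\sum_{\sigma\ge t_0}\cS_\sigma(\vartheta_\sigma f),
\]
where Lemma~\ref{block} is now applied to $\omega$. Suppose that $|f|_{k_+,t}\le e^{-2\tilde\Phi(t)}$. Then $\sup_t|\vartheta_\sigma f|_{k_+,t}\le e^{-(2-o(1))\Phi(\sigma)}$ as $\sigma\to\infty$, by \eqref{Phi}. For large $t_0$ we therefore have
\[
\sup_{t\ge1}\Big(\|\cS f(t)\|_X+e^{\Phi(t)}[\cS f]_{k_-,t}\Big)\le\sum_{\sigma\ge t_0}e^{-\Phi(\sigma)/2},
\]
and this sum tends to zero as $t_0\to\infty$. By \eqref{quad} and $k_+<2k_-+2$, the right-hand side of \eqref{fix} is a contraction of the ball $\sup_{t\ge t_0}e^{\Phi(t)}[u]_{k_-,t}\le1$ for large $t_0$.

The resulting solution $\psi=Z+u$ is bounded in $X$. By Lemma~\ref{Z} and \eqref{vpsi} it satisfies
\[
d(t)\le Ce^{-\tilde\Phi(t)},\qquad\quad d(\tau_j)\ge e^{-\Phi(\tau_j)}\quad\mbox{for large }j .
\]
The first bound gives $\Omega(t)\ge(1-o(1))y(t)$. For the converse we use Theorem~\ref{two}, whose conclusion is not affected by a fixed shift of time. Given a large $t$, choose $j$ with $\sigma_j\le t<\sigma_{j+1}$. Then $\tau_j\le t$, $\Omega(\tau_j)\le y(\tau_j)\le y(t)$ and $\log(t/\tau_j)\le1+\log y(t)$. Hence
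\[
\Omega(t)\le(1+\eps)\big(y(t)+\gamma+\gamma\log y(t)\big)+C_\eps .
\]
So $\Omega(t)\sim y(t)$, that is, $\log d(t)\sim-\Phi(t)$. Since $\Phi(t+t_0+1)\sim\Phi(t)$, this relation persists when we take $t_0+1$ as the initial time.
\end{proof}

\section{Comments}

Theorem~\ref{main} covers the whole range of $l$ considered in \cite[Theorem 1.1]{FVWY}. If $v_0\not\equiv V_D$ satisfies the conditions defining $\B_l$ with some $l\ge l_\star$, then part (i) applies with every exponent below $l_\star$, and so $\log d(t)=o(t\log^2t)$. We expect that superexponential convergence is impossible for such data, but we have not proved this.

Part (iii) describes the solutions for which $-t^{-1}\log d(t)$ is asymptotic to a nondecreasing function. Theorem~\ref{two} holds without that restriction. We do not know a complete description of the rates for which this quotient oscillates.

\end{document}
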